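\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the covering theorem for sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Pham showed that in a finite abelian group, the sumset of any
set with small doubling contains a large member of a small collection
of sets fixed in advance. We give a short proof that needs neither
Fourier analysis nor tail estimates. Its ingredients are a greedy
procedure and one expectation. The proof extends to all finite groups,
and shows that the independence number of a random Cayley graph of
density $p$ on any group of order $n$ is typically
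$O(p^{-3/2}(\log n)^4)$.
\end{abstract}

\section{Introduction}

For subsets $A$ and $B$ of a finite group $G$, let
\[
   AB=\{ab: a\in A,\ b\in B\}.
\]
If $G$ is abelian this is the sumset $A+B$, and $|A+A|/|A|$ is called
the doubling of $A$. Can one list a small number of large sets so that
every sumset contains one of them? Alon and Pham \cite{AP} proved that
this is possible, with bounds governed by the doubling. The purpose of
this note is to give a simpler proof of their theorem. We begin with
the problem that led to it. Logarithms are natural unless a base is
shown, and whp means with probability tending to $1$ as
$|G|\to\infty$.
\vspace{5pt}

{\noindent\bf Sparse random Cayley graphs.}
Let $G$ have order $n$, and form $S\subseteq G$ by taking each set
$\{x,x^{-1}\}$ independently with probability $p$. The random Cayley
graph $G(p)$ joins distinct $x,y\in G$ when $xy^{-1}\in S$. For abelian
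$G$, the random Cayley sum graph $G^+(p)$ joins them when $x+y\in S$,
where now the elements of $S$ are chosen one by one with probability
$p$.

Alon \cite{A07,A13} proved that whp the independence number of $G(p)$
is $O(p^{-2}(\log n)^2)$, and conjectured that it is at most
$p^{-1}(\log n)^{O(1)}$; see also \cite{CFPY}. For abelian groups, the
covering theorem gives $O(p^{-3/2}(\log n)^{19/4})$ \cite{AP}. Our
proof yields the exponent $3/2$ for every group, which appears to be
new.

\begin{thm}\label{thm:ind}
For every group $G$ of order $n$ and every $0<p\le 1$, whp the
independence number of $G(p)$ is $O(p^{-3/2}(\log n)^4)$. The same holds
for $G^+(p)$ when $G$ is abelian.
\end{thm}

{\noindent\bf The key result.}
We prove the covering theorem in the following form.

\begin{thm}\label{thm:cover}
Let $G$ be a group of order $n\ge2$, let $1\le s\le n$, and put
$m_\ell=2^\ell s/(\ell+1)^2$ for integers $\ell\ge0$. There are
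collections $\FF_\ell$ of subsets of $G$, with $|F|\ge m_\ell/100$ for
all $F\in\FF_\ell$ and
\[
  \log|\FF_\ell|\le
  \min\left(4^{\ell+5}(\log 3n)^2,\
  \frac{4\sqrt{2^\ell s}\,\log n}{\ell+1}\right),
\]
that have the following property. If $|A|=|B|=s$ and $|AB|\le Ks$, then
$AB$ contains a member of $\FF_\ell$ for some $\ell\le\log_2K$.
\end{thm}

The main result of Alon and Pham \cite[Theorem 6]{AP} is the case of
abelian $G$ and $B=A$. Their sets have size $\Omega(2^\ell s/\ell^2)$,
read as $\Omega(s)$ when $\ell=0$, and the first term of their minimum
is $O(4^\ell(\log n)^2)$. Both agree with the above. For the second
term their proof gives $O(\sqrt{2^\ell s}\,(\log n)^{3/2})$, which
Theorem \ref{thm:cover} improves for every $s$. Their statement,
however, has the factor $(\log n)^{3/2}$ under the square root,
apparently by a misprint. In Section \ref{sec:log} we check that
Theorem \ref{thm:cover} also implies this stronger printed form when
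$\log s=\Omega((\log n)^{1/4})$, and that the printed form is false when
$\log s=o((\log n)^{1/4})$.

With $s=\lceil\delta n\rceil$ and $K=1/\delta$ we recover the answer to
a question of Lovett given in \cite[Theorem 7]{AP}: there are
$\exp(O(\delta^{-2}(\log n)^2))$ sets of size $\Omega(\delta n)$ such
that every $A$ of density at least $\delta$ has one of them inside
$A+A$.
\vspace{5pt}

{\noindent\bf The method.}
We keep the outline of \cite{AP}, which is to choose a dyadic scale and
to build two covers at that scale. What changes is how the covers are
obtained.

For the first cover, Alon and Pham expand the number of representations
of an element in characters, sample the characters, apply Hoeffding's
inequality and a union bound, and round the phases of the coefficients
to a net. We replace all of this by a deterministic procedure that
corrects one error at a time (Lemma \ref{lem:greedy}). The procedure is
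the matrix multiplicative weights method \cite{TRW,AK}. The lemma is an
instance of the mistake bound of Aaronson, Chen, Hazan, Kale and Nayak
\cite[Theorem 1]{ACHKN}, and is close to \cite[Section 4]{LRS}; we give
its short proof in full. Lee \cite{Lee} used a scalar version of the
method to prove Chang's lemma. Our contribution is to apply it to the
covering problem.

For the second cover, Alon and Pham take a random subset of $A$ whose
sumset captures all sums at the chosen scale. Chae and Lee \cite{CL},
who extended the Fourier approach to sums of $k$ different sets,
observed that a constant fraction is enough, and used the inequalities
of Janson and Paley--Zygmund. We use a different property of the scale,
namely that most pairs have an unpopular sum. A first moment then
suffices.
\vspace{5pt}

{\noindent\bf Paper organization.}
Section \ref{sec:cover} is the entire proof of Theorem \ref{thm:cover}.
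For abelian groups it uses only basic linear algebra and averaging.
Section \ref{sec:app} derives Theorem \ref{thm:ind} and settles the
logarithmic factor discussed above. Section \ref{sec:rem} has two
closing remarks.

\section{The main covering lemma}\label{sec:cover}

\subsection{Preliminaries on matrices}

Let $H$ and $D$ be real symmetric matrices of the same order. If the
eigenvalues of $D$ lie in $[-\eta,\eta]$, where $\eta\le1$, then
\begin{equation}\label{eq:trace}
  \tr e^{H+D}\le\tr(e^He^D)\le(1+\eta^2)\tr e^H+\tr(e^HD).
\end{equation}
The first inequality is an equality when $H$ and $D$ commute, which
will always be the case if $G$ is abelian. For arbitrary symmetric $H$
and $D$ it is the Golden--Thompson inequality \cite{Gol,Tho}. For the
second, note that $e^z\le1+z+z^2$ for $|z|\le1$. Hence
$(1+\eta^2)I+D-e^D$ is positive semidefinite, and its product with the
positive definite matrix $e^H$ has nonnegative trace.

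For $x\in G$, let $T_x$ be the matrix of the permutation
$(y,i)\mapsto(xy,i+1)$ of $G\times\ZZ_3$, and let
$M_x=(T_x+T_x^{-1})/2$. The matrices $M_x$ are symmetric of order $3n$,
have eigenvalues in $[-1,1]$, and commute if $G$ is abelian. For a
symmetric matrix $H$ of order $3n$, define
\[
   f_H(x)=\frac{\tr(e^HM_x)}{\tr e^H}.
\]

\subsection{The covering theorem}

Let $A,B\subseteq G$ have size $s$, and let $r(x)$ be the number of
pairs $(a,b)\in A\times B$ with $ab=x$. Thus $r\le s$, the support of
$r$ is $AB$, and $\sum_xr(x)=s^2$. We first approximate $r$ by a
function with a short description.

\begin{lem}\label{lem:greedy}
For $0<\eta\le1$ there is a sum $H$ of at most $\eta^{-2}\log 3n$
matrices of the form $\pm\eta M_x$ such that
$|f_H(x)-r(x)/(2s)|\le2\eta$ for all $x\in G$.
\end{lem}

\begin{proof}
Let $U=(B^{-1}\times\{0\})\cup(A\times\{1\})$ and $v=1_U/\sqrt{2s}$.
The points of $U$ that $T_x$ maps into $U$ are the $(b^{-1},0)$ with
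$xb^{-1}\in A$, so $\langle v,M_xv\rangle=r(x)/(2s)$. Define
\[
   \Phi(H)=\log\tr e^H-\langle v,Hv\rangle .
\]
Then $\Phi(0)=\log3n$. Also $\Phi\ge0$, since $v$ is a unit vector and
so the largest eigenvalue of $H$ lies between $\langle v,Hv\rangle$ and
$\log\tr e^H$. By (\ref{eq:trace}) and $\log(1+z)\le z$,
\[
  \Phi(H\pm\eta M_x)-\Phi(H)\le
  \eta^2\pm\eta\left(f_H(x)-\frac{r(x)}{2s}\right).
\]
Start with $H=0$. As long as the conclusion fails at some $x$, adding
one of $\pm\eta M_x$ to $H$ lowers $\Phi$ by more than $\eta^2$. This
can happen at most $\eta^{-2}\log3n$ times.
\end{proof}

Next we choose the scale, in a variant of \cite[Lemma 10]{AP}. Put
$P_{-1}=\emptyset$ and $P_j=\{x:r(x)>s/2^{j+2}\}$ for $j\ge0$. Note
that $r\le s/2^j$ outside $P_{j-1}$.

\begin{lem}\label{lem:scale}
If $|AB|\le Ks$, then there is $0\le\ell\le\log_2K$ such that
$|P_\ell|\ge m_\ell/4$ and at least half of the pairs
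$(a,b)\in A\times B$ satisfy $r(ab)\le s/2^\ell$.
\end{lem}

\begin{proof}
If $|P_j|<m_j/4$ for all $0\le j\le k$, then
\begin{equation}\label{eq:mass}
  \sum_{x\in P_k}r(x)\le\sum_{j=0}^k|P_j|\frac{s}{2^j}
  \le\frac{s^2}{4}\sum_{j\ge0}\frac1{(j+1)^2}<\frac{s^2}2 .
\end{equation}
This is impossible for $k=\lfloor\log_2K\rfloor$, because then the sum
of $r$ outside $P_k$ is at most $Ks\cdot s/2^{k+2}<s^2/2$. So there is a
least $\ell$ with $|P_\ell|\ge m_\ell/4$, and $\ell\le\log_2K$. By
(\ref{eq:mass}) with $k=\ell-1$, at least half of the pairs have
$ab\notin P_{\ell-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
For each $\ell$ put $\eta=2^{-\ell-5}$ and
$t=\lceil\sqrt{m_\ell}/5\rceil$, and consider two collections that do
not depend on $A$ and $B$.
\begin{itemize}
\item $\mathcal X_\ell$ consists of the sets $\{x:f_H(x)>2\eta\}$, where
$H$ is a sum of at most $\eta^{-2}\log3n$ matrices $\pm\eta M_x$. Since
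$2n+1\le3n$, we have $\log|\mathcal X_\ell|\le4^{\ell+5}(\log3n)^2$.
\item $\mathcal Y_\ell$ consists of the sets $\{a_ib_j:1\le i,j\le t\}$
with all $a_i,b_j\in G$. Since $m_\ell\ge4/9$, we have
$\log|\mathcal Y_\ell|\le2t\log n\le4\sqrt{m_\ell}\log n$.
\end{itemize}
Let $\FF_\ell$ be the smaller of the two, with its members of size less
than $m_\ell/100$ removed. Given $A$ and $B$, we may assume that
$K=|AB|/s\le s$. Take $\ell$ from Lemma \ref{lem:scale}. It suffices to
find in each of $\mathcal X_\ell$ and $\mathcal Y_\ell$ a subset of $AB$
of size at least $m_\ell/100$.

For $\mathcal X_\ell$, take $H$ from Lemma \ref{lem:greedy}. The set
$\{x:f_H(x)>2\eta\}$ avoids every $x$ with $r(x)=0$, and contains every
$x$ with $r(x)>8\eta s$. Thus it lies between $P_\ell$ and $AB$.

For $\mathcal Y_\ell$, choose $a_1,\dots,a_t\in A$ and
$b_1,\dots,b_t\in B$ uniformly and independently, and fix $(i,j)$. With
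probability at least $1/2$ we have $r(a_ib_j)\le s/2^\ell$. Condition on
such $a_i$ and $b_j$. Another product $a_{i'}b_{j'}$ equals $a_ib_j$
with probability $1/s$ if $i'=i$ or $j'=j$, and with probability
$r(a_ib_j)/s^2$ otherwise. As $t-1\le\sqrt{2^\ell s}/5\le s/5$, the
probability of any such coincidence is at most
\[
   \frac{2(t-1)}{s}+\frac{(t-1)^2}{2^\ell s}
   \le\frac25+\frac1{25}<\frac12 .
\]
So the expected number of products that occur exactly once is at least
$t^2/4\ge m_\ell/100$, and some choice gives the required set.
\end{proof}

\section{Applications of the covering lemma}\label{sec:app}

\subsection{Independent sets in random Cayley graphs}

As in \cite{AP}, we take a union bound over the cover.

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Let $L=\log3n$ and $s=\lceil\xi p^{-3/2}L^4\rceil$, where $\xi$ is a
large constant. We may assume that $2s\le n$. If an independent set of
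size $2s$ is split into halves $A$ and $B$, then $S$ misses $AB^{-1}$,
or $A+B$ in the case of $G^+(p)$. By Theorem \ref{thm:cover} with $K=s$,
it then misses some $F\in\FF_\ell$ with $\ell\le\log_2s$. For a given
$F$ this has probability at most $(1-p)^{|F|/2}\le e^{-pm_\ell/200}$.

Using $\min(y,z)\le y^{1/3}z^{2/3}$ and
$2^\ell=m_\ell(\ell+1)^2/s=O(m_\ell L^2/s)$, we get
\[
  \log|\FF_\ell|=O\big((4^\ell L^2)^{1/3}(m_\ell L^2)^{1/3}\big)
  =O\big(m_\ell L^{8/3}s^{-2/3}\big),
\]
which is at most $pm_\ell/400$ for large $\xi$. Since
$m_\ell\ge4s/9$ and $ps\ge L^4$, the total probability is at most
$(1+\log_2s)e^{-ps/900}=o(1)$.
\end{proof}

\subsection{The logarithmic factor}\label{sec:log}

Recall that the second bound in \cite[Theorem 6]{AP} is printed as
\begin{equation}\label{eq:printed}
   \log|\FF_\ell|\le C\sqrt{2^\ell s}\,(\log n)^{3/4}.
\end{equation}
We show that Theorem \ref{thm:cover} gives this bound throughout the
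range in which it is true.

\begin{prop}\label{prop:log}
\textup{(a)} If $\log s\ge\gamma(\log n)^{1/4}$ with $\gamma>0$, then
the collections of Theorem \ref{thm:cover} satisfy
\textup{(\ref{eq:printed})} with $C=C(\gamma)$.

\textup{(b)} Fix $C,c>0$. Let $n\to\infty$ through the primes, with
$\log s=o((\log n)^{1/4})$. Suppose that the collections $\FF_\ell$ of
subsets of $\ZZ_n$ satisfy \textup{(\ref{eq:printed})} and consist of
sets of size at least $cm_\ell$. Then for large $n$ there is a set $A$
of size $s$ such that $A+A$ contains no member of any $\FF_\ell$ with
$\ell\le\log_2s$.
\end{prop}

\begin{proof}
(a) If $2^\ell\ge s^{1/4}$, then $\ell+1\ge\frac\gamma4(\log n)^{1/4}$,
and the second term in Theorem \ref{thm:cover} gives (\ref{eq:printed}).
Otherwise the first term does, because
\[
  4^\ell(\log n)^2\le
  2^{\ell/2}s^{3/8}(\gamma^{-1}\log s)^5(\log n)^{3/4}
  =O_\gamma\big(\sqrt{2^\ell s}\,(\log n)^{3/4}\big).
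\]

(b) Let $A=\{z_1,\dots,z_s\}$, with the $z_i$ uniform and independent in
$\ZZ_n$. Then $|A|=s$ whp. Fix $\ell\le\log_2s$ and $F\in\FF_\ell$, and
put $d=\lceil\sqrt{cm_\ell/3}\,\rceil$. If $F\subseteq A+A$, then
$|F|\le s^2$, and the elements of $F$ are the values of $|F|$ distinct
linear forms $z_i+z_j$. A family of such forms of rank $k$ involves at
most $2k$ variables, and so has at most $k(2k+1)\le3k^2$ members. Hence
some $d$ linearly independent forms take values in $F$. Summing over
these forms and their values,
\[
   \PP[F\subseteq A+A]\le(s^4/n)^d\le n^{-d/2}.
\]
On the other hand, (\ref{eq:printed}) gives
$\log|\FF_\ell|=O\big((\ell+1)d(\log n)^{3/4}\big)=o(d\log n)$,
uniformly in $\ell\le\log_2s$. Thus $A+A$ contains a member of one of
these collections with probability at most
$(1+\log_2s)n^{-1/4}=o(1)$.
\end{proof}

Every set of size $s$ has doubling at most $s$, so (b) contradicts the
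printed statement with $K=s$. This affects only logarithmic factors in
the applications in \cite{AP}.

\section{Concluding remarks}\label{sec:rem}

\begin{itemize}
\item The proof uses little of the group structure. In a Latin square
of order $n$, the cells with symbol $x$ form a perfect matching between
rows and columns. Let $M_x$ be half of its adjacency matrix, and let $U$
consist of the rows in $A$ and the columns in $B$. The same argument
then proves Theorem \ref{thm:cover}, with $AB$ the set of symbols that
appear in $A\times B$.

\item Alon and Pham conjectured that $\log|\FF_\ell|$ can be reduced to
$2^\ell(\log n)^{O(1)}$, at a polylogarithmic cost in the size of the
sets. The factor $4^\ell$ in our proof arises because a step of length
$\eta$ is only guaranteed to lower $\Phi$ by $\eta^2$. We do not see how
to avoid this loss, and as far as we know the conjecture remains open.
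\end{itemize}

\end{document}
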